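# Unbounded Hilbert Schemes of Quantum Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a strongly noetherian connected graded algebra satisfying the strong $\chi$ condition. Artin and Zhang showed that the quotients of a fixed object of $\operatorname{Proj}A$ with a fixed Hilbert function are parameterized by a countable union of projective schemes. Whether this Hilbert scheme is projective, as it is in the commutative case, was left open. We show that it need not be, and that even a connected component can fail to be of finite type. Our examples are domains generated in degree one. They exist over every algebraically closed field, and over $\mathbb C$ they may be taken Artin–Schelter Gorenstein. In the other direction, we prove projectivity for all algebras with enough normal elements.

## Chapter 1. Introduction

Since the work of Artin, Tate and Van den Bergh [ATV], graded rings have been studied through the commutative schemes which parameterize their modules. The method is strongest when these schemes are projective. We show that Grothendieck's theorem on the projectivity of the Hilbert scheme [Gr] fails for non-commutative projective schemes, even under the hypotheses which guarantee that the Hilbert scheme exists.

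### 1.1. Hilbert schemes of graded modules and of tails

Let $k$ be an algebraically closed field and let $A$ be a connected graded $k$-algebra. One calls $A$ **strongly noetherian** if $A\otimes R$ is noetherian for every commutative noetherian $k$-algebra $R$. It satisfies the **strong $\chi$ condition** if, in addition, $\operatorname{Ext}^i_A(k,M)$ is a finite $R$-module for all $i$ and all finite graded $A\otimes R$-modules $M$.

Let $\operatorname{qgr}A$ be the category of finite graded modules modulo those which vanish in high degree, and let $\pi$ be the quotient functor. The Hilbert function of an object of $\operatorname{qgr}A$ is defined up to finitely many values. For a finite graded module $P$, let $\operatorname{Quot}_h(P)$ be the functor sending $R$ to the set of $R$-flat quotients of $\pi(P\otimes R)$ whose fibres have Hilbert function $h$. Put $\operatorname{Hilb}_h(A)=\operatorname{Quot}_h(A)$.

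**Theorem 1.1** [AZ2, Theorems E4.3 and E5.1]. *Suppose $A$ is strongly noetherian.*

1. *The graded quotients of $P$ whose dimension is prescribed in every degree are parameterized by a projective scheme.*
2. *If $A$ satisfies the strong $\chi$ condition, then $\operatorname{Quot}_h(P)$ is represented by a separated algebraic space, locally of finite type, which is a countable union of projective schemes.*

The second statement leaves open the following question.

**Question 1.2.** *Under the hypotheses of Theorem 1.1(2), is $\operatorname{Quot}_h(P)$ projective?*

There are positive results in special cases. Keeler, Rogalski and Stafford treat tails of point modules [KRS, Section 10]. Projective moduli spaces are constructed for quantum planes in [NS], and for a large class of non-commutative surfaces in [Ra]. Theorem 1.1 is a basic tool in the study of fat points [Ch] and of non-commutative Mori contractions [CN]. The known pathologies of point modules [Ro, KRS] occur for algebras which are not strongly noetherian, so they do not bear on Question 1.2.

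### 1.2. Bimodules and quantum cones

Our examples can be described in the language of Nyman's study of points over a non-central base [Ny]. For a quotient of the tensor algebra of an $\mathcal O_Y$-bimodule $\mathcal E$, a family of point modules parameterized by $U$ has a separate support map $q_i:U\to Y$ in each degree. The bimodule Segre embedding expresses the line bundle carried by the family in degree $n$ as a tensor product of $n$ factors, one for each step of the moving support.

We take $\mathcal E$ to be the bimodule $\mathcal L_\sigma$ given by a line bundle $\mathcal L$ and an automorphism $\sigma$ of a surface $Y$. We take $U$ to be a complete curve in $Y$. Then $q_i=\sigma^i|_U$, and the line bundle in degree $n$ is $\bigotimes_{i<n}q_i^*\mathcal L$. We regard the sections of the whole family as a single module. Because the support moves, the Hilbert polynomial of this module can be cubic, although $U$ is a curve. In this case the formula is elementary.

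Let $B$ be the ring of sections of $T(\mathcal L_\sigma)$, that is, the twisted homogeneous coordinate ring of [AV]. A **quantum cone** over $Y$ is a polynomial ring
$$A=B[g_1,\dots,g_r],\qquad \deg g_i=1 .$$
It is the ring of sections of the bimodule algebra generated by $\mathcal L_\sigma\oplus\mathcal O_Y^{\,r}$ with commuting summands. The category $\operatorname{qgr}A$ contains the coherent sheaves on $Y$ and those on the vertex $\mathbb P^{r-1}$. We will trade the growth of a curve on $Y$ against that of a surface in the vertex.

### 1.3. Hilbert schemes of quantum cones

Our main result combines Proposition 2.6 with Theorems 3.5 and 5.1.

**Theorem.** *Let $Y=E\times E$, where $E$ is an elliptic curve over $k$. There is a twisted homogeneous coordinate ring $B$ of $Y$ with the following properties.*

1. *Every $A=B[g_1,\dots,g_r]$ is a strongly noetherian domain, is generated in degree one, satisfies the strong $\chi$ condition, and has finite cohomological dimension.*
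2. *For $r=4$ there is a cubic polynomial $h$ such that $\operatorname{Hilb}_h(A)$ is not of finite type.*
3. *For every sufficiently large $r$, some $\operatorname{Hilb}_h(A)$ has a connected component which is not of finite type.*

*Over $\mathbb C$ the same holds for a K3 surface $Y$, and then $A$ is Artin–Schelter Gorenstein.*

Part (2) answers Question 1.2. Part (3) shows that projectivity cannot be restored by replacing $h$ with any finer invariant which is locally constant in flat families. Such behaviour is familiar from Hironaka's proper non-projective threefolds. Here it occurs in the presence of an ample polarization.

We also prove a positive result (Theorem 6.1). An algebra has **enough normal elements** [Zh] if every graded prime factor ring other than $k$ has a nonzero homogeneous normal element of positive degree.

**Theorem.** *If $A$ is noetherian, connected graded and has enough normal elements, then every $\operatorname{Quot}_h(P)$ is projective.*

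This applies to noetherian connected graded PI algebras, quantum polynomial rings and homogenized enveloping algebras. We do not decide Question 1.2 for arbitrary Artin–Schelter regular algebras.

### 1.4. Organization of the paper

In Chapter 2 we construct the algebras, together with a sequence of curves $C_m\subset Y$. In Chapter 3 we complete these curves to an unbounded family with a single Hilbert polynomial. In Chapter 4 we develop a calculus of deformations which keeps the number of generators bounded. We use it in Chapter 5 to place an unbounded family in one connected component. Chapter 6 contains the positive result.

### 1.5. Advice to the reader

The negative answer to Question 1.2 requires only Chapters 2 and 3. The essential step towards connectedness is Proposition 4.4. Chapter 6 can be read directly after Lemma 2.5.

### 1.6. Notation and conventions

Modules are graded right modules, and "finite" means finitely generated. Sheaves are coherent. The symbol $\equiv$ denotes linear equivalence. We write $H^j(M)$ for the local cohomology $\varinjlim\operatorname{Ext}^j_A(A/A_{\ge n},M)$. Finite cohomological dimension means that $H^j=0$ for large $j$. The $\chi$ condition is the case $R=k$ of the strong $\chi$ condition. It implies that $H^j(M)$, for finite $M$, is finite dimensional in each degree and zero in high degree [AZ1].

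## Chapter 2. Construction of the Algebras

In this chapter we describe the surfaces we use, verify the hypotheses of Theorem 1.1 for their quantum cones, and compute the Hilbert polynomials of the curves $C_m$.

### 2.1. Sheared surfaces

**Definition 2.1.** A **sheared surface** consists of a smooth connected projective surface $Y$, an automorphism $\sigma$, smooth irreducible curves $C,F\subset Y$, and a line bundle $\mathcal L$, subject to the following conditions. Put $C_m=\sigma^{-m}(C)$.

1. $F$ has genus one, $\sigma(F)=F$, $F^2=0$ and $C\cdot F=1$.
2. $C_1-2C_0+C_{-1}\equiv cF$ for an integer $c>0$.
3. $\mathcal L=\mathcal O_Y(aC+bF)$ for some integers $a,b$, and $\mathcal L$ is ample.

**Example 2.2.** Let $Y=E\times E$, $\sigma(x,y)=(x,y-x)$, $C=E\times\{0\}$, $F=\{0\}\times E$ and $a=b>0$. Then $C_m$ is the graph of multiplication by $m$. If $\wp$ is the first Weierstrass coordinate on $E$, the divisor of $\wp(x)-\wp(y)$ is $C_1+C_{-1}-2C_0-2F$. Thus $c=2$.

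**Example 2.3.** Over $\mathbb C$, let $Y$ be the elliptic K3 surface $y^2=x^3+t^8x+1$. Its discriminant has $24$ simple zeros, so all fibres are irreducible. Let $C$ be the zero section, $F$ a smooth fibre, and $\sigma$ translation by the section $(0,1)$.

The divisor $C_1-2C_0+C_{-1}$ is principal on the generic fibre, so it is equivalent to some $cF$. The sections $(0,\pm1)$ are disjoint from $C$, and $C^2=-2$. Intersecting with $C$ gives $c=4$. By Nakai's criterion, $\mathcal L$ is ample when $b>2a>0$.

From now until the end of Chapter 5, we fix a sheared surface. Let $\Lambda\subset\operatorname{Pic}Y$ be the subgroup generated by $C_0$, $C_1$ and $F$.

**Lemma 2.4.**

1. *$C_{m+1}+C_0\equiv C_m+C_1+cmF$ for all $m$.*
2. *$\Lambda$ is stable under $\sigma^*$, and $(\sigma^*-1)^3\Lambda=0$.*
3. *$C\cdot C_m=C^2+cm^2/2$. Hence the $C_m$ are distinct, and $\mathcal L\cdot C_m=um^2+\mathcal L\cdot C$, where $u=ac/2$ is a positive integer.*
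4. *The eigenvalues of $\sigma^*$ on $\operatorname{Num}Y$ are roots of unity.*

*Proof.* We have $\sigma^*C_m=C_{m+1}$, so $C_{m+1}-2C_m+C_{m-1}\equiv cF$ for all $m$. This gives (1) and (2).

The function $m\mapsto C\cdot C_m$ is even and has constant second difference $c$. Since $a=\mathcal L\cdot F>0$, we obtain (3).

By (2), the class of $\sigma^{i*}\mathcal L$ grows polynomially in $i$. Every nef class lies between $0$ and a multiple of $\mathcal L$ in the order defined by the nef cone, and $\sigma^*$ preserves this order. Nef classes span, so every orbit grows at most polynomially. Kronecker's theorem now gives (4). ∎

### 2.2. The quantum cone

**Lemma 2.5.** *A strongly noetherian connected graded algebra which satisfies $\chi$ and has finite cohomological dimension satisfies the strong $\chi$ condition. Moreover, $H^j(M)$ vanishes in high degree for every finite $A\otimes R$-module $M$.*

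*Proof.* The second assertion holds for finite free modules, since $H^j(A\otimes R)=H^j(A)\otimes R$. It follows in general by descending induction on $j$, using a surjection from a finite free module.

The module $k$ has a resolution by finite free $A$-modules. Hence $\operatorname{Ext}^i_A(k,M)$ is finite over $R$ in each degree and zero in low degree. The spectral sequence $\operatorname{Ext}^i_A(k,H^j(M))\Rightarrow\operatorname{Ext}^{i+j}_A(k,M)$ shows that it is also zero in high degree. ∎

Put
$$\mathcal L_n=\mathcal L\otimes\sigma^*\mathcal L\otimes\cdots\otimes\sigma^{(n-1)*}\mathcal L,\qquad \Gamma_*(\mathcal F)=\bigoplus_{n\ge0}H^0(Y,\mathcal F\otimes\mathcal L_n),\qquad B=\Gamma_*(\mathcal O_Y).$$
Keeler's criterion [Ke, Theorem 1.3] and Lemma 2.4(4) show that $\mathcal L$ is $\sigma$-ample. That is, the higher cohomology of $\mathcal F\otimes\mathcal L_n$ vanishes for $n\gg0$. Therefore $\Gamma_*$ induces an equivalence $\operatorname{coh}Y\to\operatorname{qgr}B$ [AV]. Under this equivalence, the shift $M\mapsto M(-1)$ corresponds to
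$$\tau(\mathcal F)=\sigma^*\mathcal F\otimes\mathcal L^{-1}.$$

**Proposition 2.6.** *After replacing $\mathcal L$ by a power, each $A=B[g_1,\dots,g_r]$ is a domain generated in degree one. It is strongly noetherian, satisfies the strong $\chi$ condition, and has finite cohomological dimension. In Example 2.3 it is Artin–Schelter Gorenstein.*

*Proof.* The ring $B$ is a domain because $Y$ is integral. It is strongly noetherian by [ASZ, Proposition 4.13]. It satisfies $\chi$ by [AZ1, Theorems 4.5 and 7.4], and has finite cohomological dimension because $Y$ does. These properties pass to $A$, by the Hilbert basis theorem and [AZ1, Theorem 8.8]. Now apply Lemma 2.5.

For $n\ge1$, the map $B_1\otimes B_n\to B_{n+1}$ is onto if
$$H^1\big(Y\times Y,\ \mathcal I_\Delta\otimes(\mathcal L\boxtimes\sigma^*\mathcal L_n)\big)=0 .$$
The line bundle here is the ample bundle $\mathcal L\boxtimes\sigma^*\mathcal L$ tensored with a nef one. By Fujita's vanishing theorem [Fu], replacing $\mathcal L$ by a large power gives the vanishing for all $n$ at once.

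In Example 2.3, Kodaira vanishing and Serre duality show that $H^j(B)=0$ for $j\ne3$, and that $H^3(B)$ is the graded dual of $B$. By local duality $B$ is Artin–Schelter Gorenstein, and hence so is $A$. ∎

We assume from now on that $\mathcal L$ has been so replaced. Using the surjections $A\to B$ and $A\to k[g_1,\dots,g_r]$, we regard sheaves on $Y$ and on $\mathbb P^{r-1}$ as objects of $\operatorname{qgr}A$. Both embeddings are exact. A sheaf $\mathcal F$ on $Y$ has Hilbert function $\chi(\mathcal F\otimes\mathcal L_n)$.

Flat families of quotient sheaves give flat families in $\operatorname{qgr}A$. For $\mathbb P^{r-1}$ this is classical. For $Y$, resolve a sheaf on $Y\times\operatorname{Spec}R$ by sums of line bundles pulled back from $Y$. This shows that $\sigma$-ampleness persists over $R$, and the classical argument then applies.

### 2.3. The modules attached to the curves $C_m$

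Let $h$ be the Hilbert polynomial of $\mathcal O_C$. Put $D_{m,j}=C_m+jF$ for $j\ge0$.

**Lemma 2.7.** *The polynomial $h$ is cubic, and the Hilbert polynomial $h_{m,j}$ of $\mathcal O_{D_{m,j}}$ satisfies*
$$h(n)-h_{m,j}(n)=umn^2-\big(um(m+1)+aj\big)n+j .$$

*Proof.* Since $\sigma^{i*}\mathcal L\cdot C_m=\mathcal L\cdot C_{m-i}$, Riemann–Roch on $C_m$ gives
$$h_{m,0}(n)=\chi(\mathcal O_C)+\sum_{i=0}^{n-1}\big(u(m-i)^2+\mathcal L\cdot C\big).$$
This proves the case $j=0$. In the exact sequence
$$0\to\mathcal O_F(-D_{m,j})\to\mathcal O_{D_{m,j+1}}\to\mathcal O_{D_{m,j}}\to0,\tag{2.1}$$
the first term is a line bundle of degree $-1$ on $F$. Its Hilbert polynomial is $an-1$, and the result follows by induction on $j$. ∎

## Chapter 3. An Unbounded Family

In this chapter $r\ge4$, and $\mathbb P^3\subset\mathbb P^{r-1}$ is the subspace with coordinates $g_1,\dots,g_4$. We realize the difference in Lemma 2.7 by a sheaf on $\mathbb P^3$.

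### 3.1. A necessary condition for finite type

Call a set of objects of $\operatorname{qgr}A$ **boundedly presented** if there are a finite free module $P$ and an integer $n_0$ such that each object has the form $\pi(P/P')$, with $P'$ generated in degrees at most $n_0$.

**Lemma 3.1.** *Let $U\subset\operatorname{Quot}_{h'}(P)$ be an open subspace of finite type. There is an $n_0$ such that every $k$-point of $U$ is defined by a submodule of $P$ generated in degrees at most $n_0$. In particular, the corresponding objects are boundedly presented.*

*Proof.* Choose an étale surjection $\operatorname{Spec}R\to U$ with $R$ of finite type. Since $A\otimes R$ is noetherian, the family over $R$ is defined by a finite submodule of $P\otimes R$. Specialize its generators. ∎

**Lemma 3.2.** *Fix an object $\mathcal K$ of $\operatorname{qgr}A$. Let $\mathcal F_m$ be sheaves on $Y$, and let $\mathcal G_m$ be torsion sheaves on $\mathbb P^3$. Suppose the support of $\mathcal G_m$ contains a reduced surface $S_m$, with $\deg S_m\to\infty$. Then the objects $\mathcal K\oplus\mathcal F_m\oplus\mathcal G_m$ are not boundedly presented.*

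*Proof.* Because $A$ is left noetherian, $-\otimes_Ak[g_1,\dots,g_4]$ induces a right exact functor $\operatorname{qgr}A\to\operatorname{coh}\mathbb P^3$. It kills $\mathcal F_m$ and fixes $\mathcal G_m$. Let $\mathcal K'$ be the image of $\mathcal K$, and let $\rho$ be its generic rank.

Suppose the objects are boundedly presented. Then $\mathcal K'\oplus\mathcal G_m$ is the cokernel of a matrix of forms with $p$ rows and entries of degree at most $n_1$, where $p$ and $n_1$ do not depend on $m$. This matrix has rank $p-\rho$ at a general point, and smaller rank at every point of $S_m$. Hence some nonzero minor vanishes on $S_m$. It follows that $\deg S_m\le pn_1$, a contradiction. ∎

### 3.2. Sheaves on the vertex

Fix a point, a line and a plane $v\in\ell\subset\Pi\subset\mathbb P^3$.

**Definition 3.3.** For $d,e,N\ge0$, let
$$\mathcal R(d,e,N)=\mathcal O_S\oplus\mathcal O_D\oplus\mathcal O_Z,$$
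where $S\subset\mathbb P^3$ is a reduced surface of degree $d$, $D\subset\Pi$ is a curve of degree $e$, and $Z\subset\ell$ is a divisor of degree $N$.

These are the usual building blocks in Macaulay's description of Hilbert polynomials; compare [Ha]. The Hilbert polynomial of $\mathcal R(d,e,N)$ is
$$\frac d2n^2+\Big(e-\frac{d(d-4)}2\Big)n+N-\frac{e(e-3)}2+\frac{d(d^2-6d+11)}6 .\tag{3.1}$$
It determines $d$, $e$ and $N$.

**Lemma 3.4.** *For $m\gg0$ and $0\le j\le cm$, there are unique $d,e,N\ge0$ such that*
$$\mathcal M_{m,j}=\mathcal O_{D_{m,j}}\oplus\mathcal R(d,e,N)$$
*has Hilbert polynomial $h$. Uniformly in $j$, the integers $d$, $e$, $N$ have exact orders of growth $m$, $m^2$, $m^4$.*

*Proof.* Comparing (3.1) with Lemma 2.7 gives the integers
$$d=2um,\qquad e=(2u^2-u)m^2-5um-aj,\qquad N=j+\frac{e(e-3)}2-\frac{d(d^2-6d+11)}6 .$$
Since $2u^2-u>0$, the assertions follow. ∎

### 3.3. $\operatorname{Hilb}_h(A)$ is not of finite type

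**Theorem 3.5.** *For $r\ge4$, the space $\operatorname{Hilb}_h(A)$ is not of finite type.*

*Proof.* For $m\gg0$, take the integers $d,e,N$ and the subschemes $S,D$ belonging to $\mathcal M_{m,0}$. Let $W_m\subset\mathbb P^3$ be the disjoint union of the subscheme with ideal $\mathcal I_S\mathcal I_D$ and $N+de$ reduced points. Since $\mathcal I_S/\mathcal I_S\mathcal I_D\cong\mathcal O_D(-d)$, the Hilbert polynomial of $W_m$ is (3.1).

The map $A\to B\oplus k[g_1,\dots,g_r]$ is onto in positive degrees. Therefore $\mathcal O_{C_m}\oplus\mathcal O_{W_m}$ is a quotient of $\pi A$, and its Hilbert polynomial is $h$. By Lemma 3.2, these quotients are not boundedly presented. Now apply Lemma 3.1. ∎

## Chapter 4. Uniform Deformations

To join infinitely many objects inside one $\operatorname{Quot}$ space, we must deform them while keeping $P$ fixed. In this chapter we set up the necessary rules. We assume $r\ge7$.

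### 4.1. Elementary properties

**Definition 4.1.** Write $\mathcal M\approx_P\mathcal N$ if there are epimorphisms $\pi P\to\mathcal M$ and $\pi P\to\mathcal N$ lying in the same connected component of some $\operatorname{Quot}_{h'}(P)$.

**Lemma 4.2.**

1. *All epimorphisms $\pi P\to\mathcal M$ lie in the same component. Hence $\approx_P$ is transitive.*
2. *If $\mathcal M\approx_P\mathcal N$ and $\mathcal M'\approx_{P'}\mathcal N'$, then $\mathcal M\oplus\mathcal M'\approx_{P\oplus P'}\mathcal N\oplus\mathcal N'$. If $\pi P$ is a quotient of $\pi P'$, then $\approx_P$ implies $\approx_{P'}$.*
3. *Suppose $0\to\mathcal M'\to\mathcal M\to\mathcal M''\to0$ is exact, $\mathcal M'$ is a quotient of $\pi P'$, and $\mathcal M$ is a quotient of $\pi P$. Then $\mathcal M\approx_{P'\oplus P}\mathcal M'\oplus\mathcal M''$.*

*Proof.* (1) Represent two epimorphisms by maps $\alpha,\beta:P_{\ge n}\to M$. The cokernel of $t\alpha+(1-t)\beta$ is a finite graded $A[t]$-module. In some degree beyond its generators, its fibres at $0$ and $1$ vanish. Hence its tail vanishes over an open subset of $\mathbb A^1$ containing both points. This open set is connected.

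(2) Direct sum and composition with an epimorphism define morphisms of $\operatorname{Quot}$ spaces.

(3) Represent the inclusion by modules $M'\subset M$. The submodule $M'[t]+tM[t]$ of $M[t]$ is flat over $k[t]$, and its tail is a quotient of that of $(P'\oplus P)[t]$. Its fibres at $1$ and $0$ are $M$ and $M'\oplus M/M'$. ∎

**Definition 4.3.** Suppose $\mathcal M_i$ and $\mathcal N_i$ depend on a parameter $i$ in an arbitrary set. Write $\mathcal M_i\sim\mathcal N_i$ if there are a single finite module $P$ and a single object $\mathcal K$ such that
$$\mathcal M_i\oplus\mathcal K\approx_P\mathcal N_i\oplus\mathcal K\quad\text{for all }i.$$

This relation preserves Hilbert functions. By enlarging $P$ and $\mathcal K$, we obtain the following rules from Lemma 4.2.

- **(U1)** Finitely many relations may be added or composed. We may add to both sides objects which are all quotients of one $\pi P$.
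- **(U2)** A summand independent of $i$ may be cancelled, by including it in $\mathcal K$.
- **(U3)** Chains of unbounded length may be composed, provided every link is an instance of one of finitely many relations. Indeed, $P$ and $\mathcal K$ do not change along such a chain.

We never cancel a summand which depends on $i$.

Let $V,V'$ be closed subschemes, both of $Y$ or both of $\mathbb P^3$. Apply Lemma 4.2(3) to the sequence $0\to\mathcal O_{V\cup V'}\to\mathcal O_V\oplus\mathcal O_{V'}\to\mathcal O_{V\cap V'}\to0$. We obtain, uniformly in $V$ and $V'$,
$$\mathcal O_V\oplus\mathcal O_{V'}\sim\mathcal O_{V\cup V'}\oplus\mathcal O_{V\cap V'}.\tag{4.1}$$
Also, $\mathcal O_V\approx_A\mathcal O_{V'}$ whenever $V$ and $V'$ lie in a connected flat family. In particular, the choices made in Definition 3.3 are irrelevant for $\sim$.

### 4.2. Moving sheaves from $Y$ to the vertex

Let $G$ be the group completion of the monoid of objects of $\operatorname{qgr}A$ under $\oplus$, taken modulo the relation "$\approx_P$ for some $P$". For two fixed objects, $[\mathcal M]=[\mathcal N]$ in $G$ if and only if $\mathcal M\sim\mathcal N$. By Lemma 4.2(3), classes in $G$ are additive on exact sequences.

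Let $J\subset K_0(Y)$ be the subgroup spanned by the line bundles in $\Lambda$.

**Proposition 4.4.** *The image of $J$ in $G$ lies in the subgroup spanned by the structure sheaves of linear subspaces of $\mathbb P^{r-1}$.*

*Proof.* *Step 1: $(1-\tau)^7J=0$.* Let $\lambda_1,\lambda_2,\lambda_3$ generate $\Lambda$, and let $\lambda\in\Lambda$. Then $\tau^n\lambda=\sigma^{n*}\lambda\otimes\mathcal L_n^{-1}$. By Lemma 2.4(2), we may write this as $\bigotimes_i\lambda_i^{x_i(n)}$, where the $x_i$ are integer-valued polynomials of degree at most $3$.

Write $[\lambda_i]=1+\epsilon_i$ in $K_0(Y)$. Any product of three of the $\epsilon_i$ vanishes, since $\dim Y=2$. Expanding $\prod_i(1+\epsilon_i)^{x_i(n)}$ therefore expresses $\tau^n[\lambda]$ as a combination of fixed classes. The coefficients are integer-valued polynomials in $n$ of degree at most $6$. Thus the seventh difference vanishes.

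*Step 2: passage to the cone.* Let $\overline G$ be the quotient of $G$ by the classes of sheaves on $\mathbb P^{r-1}$. For $0\le i\le7$, let $\kappa_i(\mathcal F)\in\overline G$ be the class of $\Gamma_*(\mathcal F)[g_1,\dots,g_i]$, on which the remaining variables act as zero.

If $T$ is a finite dimensional $B$-module, then $T[g_1,\dots,g_i]$ is filtered by shifts of $k[g_1,\dots,g_i]$, so its class in $\overline G$ is zero. Hence $\kappa_i$ is a homomorphism $K_0(Y)\to\overline G$. Multiplication by $g_{i+1}$ gives, for any $B$-module $M$, an exact sequence
$$0\to M(-1)[g_1,\dots,g_{i+1}]\to M[g_1,\dots,g_{i+1}]\to M[g_1,\dots,g_i]\to0 .$$
Thus $\kappa_i=\kappa_{i+1}\circ(1-\tau)$. By Step 1, $\kappa_0=\kappa_7\circ(1-\tau)^7$ kills $J$. Since linear subspaces span $K_0(\mathbb P^{r-1})$, the result follows. ∎

Let $o$ be the point $C\cap F$.

**Corollary 4.5.** *We have*
$$\mathcal O_o\sim\mathcal O_v,\qquad \mathcal O_F\oplus\mathcal O_v^{\,a}\sim\mathcal O_\ell^{\,a},\qquad \mathcal O_{C_0}\oplus\mathcal O_\ell^{\,5u}\sim\mathcal O_{C_1}\oplus\mathcal O_\Pi^{\,2u}\oplus\mathcal O_v^{\,3u}.$$

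*Proof.* The classes of $\mathcal O_{C_0}$, $\mathcal O_{C_1}$, $\mathcal O_F$ and $[\mathcal O_o]=[\mathcal O_C][\mathcal O_F]$ lie in $J$. By Proposition 4.4, their images in $G$ are integer combinations of $[\mathcal O_{\mathbb P^0}],\dots,[\mathcal O_{\mathbb P^{r-1}}]$. Such a combination is determined by its Hilbert polynomial.

The Hilbert polynomials of $\mathcal O_o$ and $\mathcal O_F$ are $1$ and $an=a(n+1)-a$. By Lemma 2.7,
$$h-h_{1,0}=un^2-2un=2u\binom{n+2}2-5u(n+1)+3u .\qquad∎$$

The last relation exchanges a difference of two curves for a positive number of planes. This is where the motion of the support is used.

### 4.3. Adding points, lines and planes

**Lemma 4.6.** *The following hold uniformly in $d,e,N\ge0$, and in finite subschemes $V$ of $Y$ or of $\mathbb P^3$.*

1. $\mathcal R(d,e,N)\oplus\mathcal O_V\sim\mathcal R(d,e,N+\operatorname{length}V)$.
2. $\mathcal R(d,e,N)\oplus\mathcal O_\ell\sim\mathcal R(d,e+1,N+e)$.
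3. $\mathcal R(d,e,N)\oplus\mathcal O_\Pi\sim\mathcal R(d+1,e+d,N+de)$.

*Proof.* (1) For $V=\{v\}$, apply Lemma 4.2(3) to the sequence $0\to\mathcal O_v\to\mathcal O_{(N+1)v}\to\mathcal O_{Nv}\to0$ on $\ell$.

The Hilbert schemes of points of $Y$ and of $\mathbb P^3$ are connected [Fo]. So in general we may assume that $V$ is a divisor $zo$ on $C$, or a divisor $zv$ on $\ell$. In the first case, the analogous sequence on $C$ and the relation $\mathcal O_o\sim\mathcal O_v$ give
$$\mathcal R(d,e,N)\oplus\mathcal O_{zo}\sim\mathcal R(d,e,N+1)\oplus\mathcal O_{(z-1)o}.$$
Now apply (U3). The second case is the same, with $v$ in place of $o$.

(2) Choose $D$ not containing $\ell$. Apply (4.1) to $D$ and $\ell$, and then apply (1) to $D\cap\ell$.

(3) Choose $S$ not containing $\Pi$. By (4.1), we may replace $S$ and $\Pi$ by a surface of degree $d+1$ and a plane curve $D'$ of degree $d$. Choose $D$ with no component in common with $D'$. By (4.1) again, we may replace $D$ and $D'$ by a plane curve of degree $d+e$ and a subscheme of length $de$. Now apply (1). ∎

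## Chapter 5. An Unbounded Connected Component

**Theorem 5.1.** *For every sufficiently large $r$, some Hilbert scheme $\operatorname{Hilb}_{h'}(B[g_1,\dots,g_r])$ has a connected component which is not of finite type.*

We first take $r=7$, and join the objects $\mathcal M_{m,j}$ of Lemma 3.4 by two kinds of moves (Propositions 5.2 and 5.3). We then add variables to pass from $\operatorname{Quot}$ to $\operatorname{Hilb}$.

In the two moves we sometimes read Lemma 4.6 from right to left, in order to remove a fixed number of lines or $O(m^2)$ points from $\mathcal R(d,e,N)$. This lowers $e$ by $O(1)$ and $N$ by $O(m^2)$. Since $e$ and $N$ have orders $m^2$ and $m^4$, all parameters remain non-negative for $m\ge m_0$, where $m_0\ge2$ is a fixed integer.

### 5.1. Adding a fibre

**Proposition 5.2.** *$\mathcal M_{m,j}\sim\mathcal M_{m,j+1}$, uniformly for $m\ge m_0$ and $0\le j<cm$.*

*Proof.* The first term of (2.1) is $\mathcal O_F(-x)$ for some $x\in F$. All these sheaves are quotients of the fixed sheaf $\mathcal O_F(-3o)^2$, because $F$ has genus one. We may therefore apply Lemma 4.2(3) uniformly to (2.1) and to the sequence $0\to\mathcal O_F(-x)\to\mathcal O_F\to\mathcal O_x\to0$. Since $\mathcal O_x\sim\mathcal O_o\sim\mathcal O_v$, we obtain
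$$\mathcal O_{D_{m,j}}\oplus\mathcal O_F\sim\mathcal O_{D_{m,j+1}}\oplus\mathcal O_v .$$
By Corollary 4.5, it follows that
$$\mathcal O_{D_{m,j}}\oplus\mathcal O_\ell^{\,a}\sim\mathcal O_{D_{m,j+1}}\oplus\mathcal O_v^{\,a+1}.$$

Starting from $\mathcal M_{m,j}$, remove $a$ lines from $\mathcal R$, apply this relation, and return the $a+1$ points to $\mathcal R$. The result has the form $\mathcal O_{D_{m,j+1}}\oplus\mathcal R(d',e',N')$, and its Hilbert polynomial is $h$. By the uniqueness in Lemma 3.4, it is $\mathcal M_{m,j+1}$. ∎

### 5.2. Changing the curve

**Proposition 5.3.** *$\mathcal M_{m,cm}\sim\mathcal M_{m+1,0}$, uniformly for $m\ge m_0$.*

*Proof.* Write $\mathcal M_{m,cm}=\mathcal O_T\oplus\mathcal R(d,e,N)$, where $T=D_{m,cm}$. By Lemma 2.4(1), $T+C_1\equiv C_{m+1}+C_0$. The two summands on each side have no common component. Their intersection numbers $z=T\cdot C_1$ and $z'=C_{m+1}\cdot C_0$ are $O(m^2)$.

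Using (4.1), Lemma 4.6(1), and a pencil joining the two divisors, we find
$$\begin{aligned}
\mathcal M_{m,cm}\oplus\mathcal O_{C_1}&\sim\mathcal O_{T+C_1}\oplus\mathcal R(d,e,N+z)\\
&\sim\mathcal O_{C_{m+1}+C_0}\oplus\mathcal R(d,e,N+z)\\
&\sim\mathcal O_{C_{m+1}}\oplus\mathcal O_{C_0}\oplus\mathcal R(d,e,N+z-z').
\end{aligned}$$

Remove $5u$ lines from $\mathcal R$ and apply the third relation of Corollary 4.5. Return the resulting $2u$ planes and $3u$ points to $\mathcal R$ by Lemma 4.6. We arrive at an object
$$\mathcal O_{C_{m+1}}\oplus\mathcal R(d',e',N')\oplus\mathcal O_{C_1}.$$
By (U2) we may cancel $\mathcal O_{C_1}$. What remains has Hilbert polynomial $h$, so it is $\mathcal M_{m+1,0}$. ∎

### 5.3. The proof of Theorem 5.1

Let $A=B[g_1,\dots,g_7]$. By Propositions 5.2 and 5.3 and rule (U3), there are a finite module $P$ and an object $\mathcal K$ such that all the objects $\mathcal M_{m,0}\oplus\mathcal K$, for $m\ge m_0$, occur in one connected component $U$ of a $\operatorname{Quot}$ space of $P$. Since $A$ is generated in degree one, Lemma 4.2(2) allows us to take $P=A(-p)^q$. Here $p\ge1$ is fixed, and $q$ is any sufficiently large integer.

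Let $A'=A[z_1,\dots,z_q]$, which is the quantum cone with $r=7+q$. Put $\overline A=A'/(z_1,\dots,z_q)^{p+1}$. This is a finite free $A$-module, and it decomposes as $P_0\oplus P$ with $P=\bigoplus_i z_i^pA$. The variables $z_i$ kill $P$, so every $A$-submodule $P'\subset P$ is a right ideal of $\overline A$.

The assignment $P/P'\mapsto\overline A/P'$ preserves flatness and commutes with base change. It therefore defines a morphism from $U$ to some $\operatorname{Hilb}_{h'}(A')$. The image lies in one connected component $U'$.

Suppose $U'$ were of finite type. By Lemma 3.1, its points would be defined by right ideals of $A'$ generated in bounded degree. The images of these ideals in $\overline A$ would then be generated in bounded degree over $A$. Hence the objects
$$\pi P_0\oplus\mathcal K\oplus\mathcal M_{m,0}\qquad(m\ge m_0)$$
of $\operatorname{qgr}A$ would be boundedly presented. But $\mathcal M_{m,0}$ contains as a summand the structure sheaf of a reduced surface of degree $2um$ in $\mathbb P^3$. This contradicts Lemma 3.2. ∎

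## Chapter 6. Algebras with Enough Normal Elements

In this chapter $A$ is any noetherian connected graded algebra with enough normal elements. Such an algebra is strongly noetherian [ASZ, Section 4]. It satisfies $\chi$ and has finite cohomological dimension [AZ1, Section 8], [Zh]. Thus Lemma 2.5 and Theorem 1.1 apply.

**Theorem 6.1.** *For every finite module $P$ and every $h$, the space $\operatorname{Quot}_h(P)$ is a projective scheme.*

The proof combines the well-quasi-ordering idea of [Ma] with Mumford's argument for regularity [Mu, Lecture 14].

### 6.1. Uniform vanishing

Write $f_M(n)=\dim M_n$ and
$$\chi_M(n)=f_M(n)-\sum_j(-1)^j\dim H^j(M)_n .$$
The function $\chi_M$ is additive in $M$, and agrees with $f_M$ in high degree. Local cohomology may be computed over any graded factor ring of $A$ which acts on $M$ [AZ1, Section 8].

**Proposition 6.2.** *Every finite module $P$ has the following properties.*

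- (a) *Every sequence of quotients $M$ of $P$ has a subsequence along which $f_M$ is pointwise non-decreasing.*
- (b) *For every $h$ there is an $n_0$ with the following property. If $M$ is a quotient of $P$ and $f_M$ is eventually equal to $h$, then $H^j(M)_n=0$ for $j\ge1$ and $n\ge n_0$.*
- (c) *For every quotient $M$ of $P$, the function $\chi_M$ is a quasi-polynomial on $\mathbb Z$.*

*Proof.* *Step 1: reduction to a prime ring.* Call $P$ good if it has these properties. Goodness passes to shifts and quotients. It also passes to extensions. Indeed, a quotient $M$ of an extension of $P''$ by $P'$ is an extension of a quotient $M''$ of $P''$ by a quotient $M'$ of $P'$, and (a) and (c) follow at once.

If (b) failed, we could choose a sequence of counterexamples whose top nonvanishing degree tends to infinity, and along which $f_{M'}$ and $f_{M''}$ are non-decreasing. Their sum is eventually $h$ for each member of the sequence. So the eventual Hilbert functions of $M'$ and $M''$ are both constant along it. This contradicts (b) for $P'$ and $P''$.

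By noetherian induction, we may now assume that all finite modules over proper graded factor rings of $A$ are good, and it suffices to show that $A$ is good. If $I_1I_2=0$ for nonzero graded ideals $I_1,I_2$, then $I_1$ and $A/I_1$ are good, and we are done. The case $A=k$ is trivial. So we may assume that $A$ is prime and has a regular normal element $g$ of degree $\delta>0$.

*Step 2: the layers of a quotient.* For $M=A/I$, put
$$I_j=\{x\in A: xg^j\in I\},\qquad N_j=A/(I_j+Ag).$$
The right ideals $I_j$ increase to a limit $I_\infty$, and we define $N_\infty$ in the same way. Up to shift and twist by a graded automorphism, we have $Mg^j\cong A/I_j$ and $Mg^j/Mg^{j+1}\cong N_j$. Therefore
$$f_M(n)=\sum_{j\ge0}f_{N_j}(n-j\delta).\tag{6.1}$$
The element $g$ acts injectively on $M'=A/I_\infty$, with cokernel $N_\infty$. Hence $\chi_{M'}(n)-\chi_{M'}(n-\delta)=\chi_{N_\infty}(n)$. Together with the layer decomposition, this proves (c).

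*Step 3: proof of (a).* The functions $f_{N_j}$ decrease with $j$ and are eventually equal to $f_{N_\infty}$. They lie in a well-quasi-ordered set, by (a) for $A/Ag$.

Given a sequence of quotients, apply Higman's lemma [Hi] to the finite words $(f_{N_0},f_{N_1},\dots)$, each stopped once it has stabilized. We obtain a subsequence in which each word is dominated by a subword of the next, and in which $f_{N_\infty}$ is non-decreasing. Since the letters of each word decrease, every $f_{N_j}$ is non-decreasing along this subsequence. Now (6.1) gives (a).

*Step 4: proof of (b).* It suffices to find a uniform bound along a subsequence as in Step 3 whose members have the same eventual Hilbert function. Compare any member with the first, using (6.1). All the differences of terms are non-negative, and their sum vanishes for large $n$. Consequently, for each fixed $j$, the eventual Hilbert function of $N_j$ is constant along the sequence. Taking $n=\nu+j\delta$ with $j$ large shows that $f_{N_\infty}(\nu)$ is constant for every $\nu$.

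Choose $s$ such that $N_s=N_\infty$ for the first member. Then, for every member, $N_s\to N_\infty$ has finite dimensional kernel. By (6.1), so does $A/I_s\to M'$. The layers $N_0,\dots,N_{s-1}$ satisfy uniform vanishing, by (b) for $A/Ag$. It remains to treat $M'$.

By (b) for $A/Ag$, the modules $H^j(N_\infty)$ with $j\ge1$ vanish above a fixed degree. Above that degree, $\dim H^0(N_\infty)_n=f_{N_\infty}(n)-\chi_{N_\infty}(n)$. By (c), this function is the same for all members of the sequence. Thus there is an $n_1$ such that all local cohomology of every $N_\infty$ vanishes in degrees at least $n_1$.

The long exact sequence now gives injections $H^j(M')_{n-\delta}\to H^j(M')_n$ for $n\ge n_1$. Since $H^j(M')$ vanishes in high degree, it vanishes in all degrees at least $n_1-\delta$. ∎

### 6.2. The proof of Theorem 6.1

Put $Q=\operatorname{Quot}_h(P)$. Every $k$-point of $Q$ is represented by a quotient $M$ of $P$ with $H^0(M)=0$. By Proposition 6.2, $f_M$ agrees from a fixed degree onward with the quasi-polynomial determined by $h$. So only finitely many functions $f_M$ occur. By Theorem 1.1(1), the images of finitely many projective schemes cover $Q(k)$. Hence $Q$ is of finite type.

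Choose an étale surjection $\operatorname{Spec}R\to Q$ with $R$ of finite type, and represent the universal quotient by a graded quotient $M$ of $P\otimes R$. By Lemma 2.5, there is an $n_1$ such that $H^j(M)_n=0$ for all $j$ and all $n\ge n_1$.

Let $N$ be an $R$-module. Tensoring $M$ with a free resolution of $N$ gives a spectral sequence with terms $H^i(\operatorname{Tor}^R_j(M,N))_n$. For $n\ge n_1$ it converges to zero, because the cohomological dimension is finite. Since $\pi M$ is flat, $\operatorname{Tor}^R_j(M,N)$ is torsion for $j>0$. Hence the term $\operatorname{Tor}^R_1(M_n,N)$ survives, and must be zero. Thus $M_n$ is flat for $n\ge n_1$.

After increasing $n_1$, we may assume that $M_n$ has rank $h(n)$ for $n\ge n_1$. We may also assume that the two pullbacks of the quotient $M_{\ge n_1}$ to $\operatorname{Spec}R\times_Q\operatorname{Spec}R$ agree. By descent, we obtain a morphism $Q\to H$, where $H$ is the projective scheme of graded quotients of $P_{\ge n_1}$ with these dimensions. It is a section of the natural morphism $H\to Q$, so it is a closed immersion. ∎
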